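\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem*{thm*}{Theorem}
\newtheorem{lem}[thm]{Lemma}

\DeclareMathOperator{\DIV}{div}
\DeclareMathOperator{\CURL}{curl}
\DeclareMathOperator{\tr}{tr}
\newcommand{\R}{\mathbb{R}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\bH}{\mathbb{H}}
\newcommand{\I}{\mathbb{I}}
\newcommand{\M}{\mathbb{M}}
\newcommand{\bN}{\mathbb{N}}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\W}{\mathbb{W}}
\newcommand{\X}{\mathbb{X}}
\newcommand{\bv}{\boldsymbol{v}}
\newcommand{\bw}{\boldsymbol{w}}
\newcommand{\bphi}{\boldsymbol{\varphi}}
\newcommand{\p}{\partial}
\newcommand{\diff}{\mathop{}\!\mathrm{d}}
\newcommand{\wto}{\rightharpoonup}
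\newcommand{\wsto}{\overset{*}{\rightharpoonup}}
\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}

\title[Stability of thermoviscoelastic flows]{A short proof of weak sequential stability for planar thermoviscoelastic rate-type fluids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bul\'{\i}\v{c}ek and Wo\'znicki established the weak sequential stability of planar flows of heat-conducting Giesekus fluids with a temperature-dependent shear modulus and without stress diffusion. We give a shorter, self-contained proof under the same assumptions. The temperature is compact by one pointwise inequality and the Aubin--Lions lemma. The compactness of the elastic tensor rests on Plancherel's theorem for the Stokes system in the whole plane and on a truncation of values. No div--curl lemma, Minty argument, biting limit or pressure is used. The uniform-in-time convergence of the velocity, which is part of the statement, is derived from the second law of thermodynamics.
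\end{abstract}

\keywords{Giesekus model, thermo-visco-elasticity, weak sequential stability, Young measures}
\subjclass[2020]{35Q35, 76A10, 76D03}

\maketitle

\section{Introduction}

This paper concerns large-data flows of an incompressible, viscoelastic and heat-conducting fluid in a bounded Lipschitz domain $\Omega\subset\R^2$. In $Q:=(0,T)\times\Omega$, the velocity $\bv$, the pressure $p$, the temperature $\theta>0$ and the elastic tensor $\F$, with $\det\F>0$, obey
\begin{equation}\label{sys}
\left\{
\begin{aligned}
&\dot\bv+\nabla p=\DIV\big(2\nu(\theta)\D\bv+2g(\theta)\B\big),\qquad \DIV\bv=0,\\
&\dot\F=\nabla\bv\,\F-\tfrac12\delta(\theta)(\F\F^T\F-\F),\qquad \B:=\F\F^T,\\
&\dot e-\DIV(\kappa(\theta)\nabla\theta)=\big(2\nu(\theta)\D\bv+2g(\theta)\B\big):\D\bv .
\end{aligned}
\right.
\end{equation}
The dot stands for $\p_t+\bv\cdot\nabla$, and $\D\bv$ is the symmetric part of $\nabla\bv$. The coefficients are the viscosity $\nu$, the shear modulus $g$, the relaxation rate $\delta$ and the heat conductivity $\kappa$. The walls are no-slip and insulating:
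\begin{equation}\label{bc}
\bv=\boldsymbol{0},\qquad \nabla\theta\cdot\mathbf{n}=0\qquad\text{on }(0,T)\times\p\Omega .
\end{equation}
The equation for $\F$ makes $\B$ evolve by the law of Giesekus~\cite{Gie}. The thermodynamics, for which we refer to \cite{Hron,BW}, is generated by the Helmholtz free energy $-\theta(\ln\theta-1)+g(\theta)f(\B)$, where
\[
f(\B):=\tr\B-2-\ln\det\B\ge0 .
\]
The internal energy and the entropy are therefore
\[
e=\theta+\big(g(\theta)-\theta g'(\theta)\big)f(\B),\qquad \eta=\ln\theta-g'(\theta)f(\B),
\]
and regular solutions satisfy the second law in the form
\begin{equation}\label{ent}
\dot\eta-\DIV(\kappa(\theta)\nabla\ln\theta)=\sigma:=\kappa(\theta)|\nabla\ln\theta|^2+\frac{2\nu(\theta)|\D\bv|^2+g(\theta)\delta(\theta)|\B-\I|^2}{\theta}.
\end{equation}
For weak solutions, the last equation in \eqref{sys} is replaced, following Feireisl~\cite{Fe04}, by the inequality ``$\ge$'' in \eqref{ent} together with the conservation of the total energy.

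Let us recall what is known. For the isothermal model, Masmoudi~\cite{Mas} proposed to obtain the compactness of $\F$ from a transport inequality for its oscillation defect. Complete proofs are due to Bul\'{\i}\v{c}ek, Los, Lu and M\'alek~\cite{BLLM} in the plane and to Bul\'{\i}\v{c}ek, Los and M\'alek~\cite{BLM} in space. Thermal effects were included in \cite{BMPS,BBM} in the presence of stress diffusion. The system \eqref{sys} was first treated by Bul\'{\i}\v{c}ek and Wo\'znicki~\cite{BW}. Their proof obtains the compactness of $\theta$ from the div--curl lemma and Minty's method. For $\F$ it works with biting limits and imports from \cite{BLM} a theorem on Stokes-like systems (Theorem~1.7 there), a localised Korn inequality, and the justification of several formal steps. Bul\'{\i}\v{c}ek, Los and Wo\'znicki~\cite{BLW} have since treated three-dimensional flows with bounded $\delta$ and slip at the boundary, again by means of the div--curl lemma, the biting lemma and \cite[Theorem~1.7]{BLM}.

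Our aim is a simpler proof of the main theorem of \cite{BW}. Its rigorous form is \cite[Theorem~3.1]{BW}, restated as Theorem~\ref{main} below, and it can be summarised as follows.

\begin{thm*}
Let $g$ be bounded, positive, nondecreasing and concave. Every sequence of strong solutions to \eqref{sys}--\eqref{bc} with convergent initial data has a subsequence that converges to a weak solution.
\end{thm*}

The second result of \cite{BW}, an approximation scheme for constant $g$, is not discussed here. The proof below differs from the earlier ones in three places.

First, we test the entropy with $\ln\theta$ itself. The concavity of $g$ then bounds $|\ln\theta_n-\ln\theta|^2$ pointwise by a product whose integral tends to zero by the Aubin--Lions lemma. The monotonicity of the entropy is used in this spirit in \cite{Fe04,BW}, and the treatment of products is that of \cite[Lemma~5.1]{Lions}.

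Second, both results imported from \cite{BLM} are replaced by Lemma~\ref{stokes}, which we prove in full. It combines Tartar's splitting of frequencies~\cite{Tar} with the idea of Fonseca and M\"uller~\cite{FM} of truncating a sequence and then restoring its differential constraint by a Fourier multiplier; for parabolic constraints see \cite{LSS,SX}. Once the lemma is available, the defect inequality of \cite{Mas,BLLM,BLM,BW} becomes a short rigorous computation with Young measures.

Third, the theorem asserts that the velocities converge in $\mathcal{C}([0,T];L^2)$. We have not found an argument for this assertion in \cite{BW}, and we supply one in Subsection~\ref{S:unif}, using the relative free energy of Feireisl and Novotn\'y~\cite{FN}. The rest of the proof does not depend on that subsection.

Section~\ref{S:2} fixes the notation and the assumptions, and Section~\ref{S:3} contains the theorem and its proof. The classical tools that we use are stated in Appendix~\ref{AP}.

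\section{Preliminaries}\label{S:2}

We write $L^p_tL^q_x$, $L^p_tW^{1,q}_x$ and $L^p_{t,x}$ for the usual spaces on $Q$, and $\|\cdot\|_p$, $\|\cdot\|_{1,2}$ for the norms of $L^p(\Omega)$, $W^{1,2}(\Omega)$. The spaces $L^2_{0,\DIV}$ and $W^{1,2}_{0,\DIV}$ are the closures of the smooth solenoidal fields with compact support in $\Omega$. Our conventions are $(\nabla\bv)_{ij}=\p_jv_i$, $(\DIV\A)_i=\sum_j\p_jA_{ij}$ and $\CURL\bv=\p_1v_2-\p_2v_1$. For a scalar or a vector $z$ we set $T_k(z):=z\min\{1,k/|z|\}$. Constants $C$ do not depend on $n$, and subsequences are not relabelled. For rough functions, ``$\dot z=\psi$, $z(0)=z_0$'' means that
\begin{equation}\label{transport}
-\int_Q z\,(\p_t\phi+\bv\cdot\nabla\phi)=\int_Q\psi\phi+\int_\Omega z_0\phi(0)\quad\text{for all }\phi\in\mathcal{C}^1_c([0,T)\times\R^2).
\end{equation}

The assumptions are those of \cite{BW}. The functions $\nu,\kappa,\delta$ are continuous, $g$ is of class $\mathcal{C}^2$, and there are $C_1,C_2>0$ such that, for all $s\ge0$,
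\begin{equation}\label{ass}
\begin{gathered}
C_1\le\nu(s),\,\kappa(s),\,g(s)\le C_2,\qquad C_1(1+s)\le\delta(s)\le C_2(1+s),\\
g''(s)\le0,\qquad 0\le(1+s)g'(s)\le C_2 .
\end{gathered}
\end{equation}
By concavity, $C_1\le g(s)-sg'(s)\le C_2$. We also note that $|\F|^2\le2f(\B)+C$ and $|\F|^4\le2|\B|^2$.

As in \cite{BW}, strong solutions are understood to be regular up to the boundary, so that one may integrate by parts. All we need is that $\bv,\F,\theta\in\mathcal{C}^1(\overline Q)$, that $\theta,\det\F>0$ in $\overline Q$, and that the first and the last equation in \eqref{sys} may be tested by elements of $W^{1,2}_{0,\DIV}$ and $W^{1,2}(\Omega)$, respectively.

\section{Weak sequential stability of strong solutions}\label{S:3}

\begin{thm}\label{main}
Assume \eqref{ass}. Let $(\bv_n,\F_n,\theta_n)$ be strong solutions to \eqref{sys}--\eqref{bc} whose initial values satisfy
\begin{gather*}
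\bv_0^n\to\bv_0\ \text{ in }L^2_{0,\DIV},\qquad \theta_0^n\to\theta_0,\quad \ln\theta_0^n\to\ln\theta_0\ \text{ in }L^1(\Omega),\\
\F_0^n\to\F_0,\quad \ln\det\F_0^n\to\ln\det\F_0\ \text{ in }L^2(\Omega).
\end{gather*}
Then there are a subsequence and a triple $(\bv,\F,\theta)$, with $\theta>0$ and $\det\F>0$ almost everywhere, such that, with $\B:=\F\F^T$ and for all $p\ge1$ in the indicated ranges,
\begin{align}
&\bv_n\wsto\bv\ \text{ in }L^\infty_tL^2_x,\qquad \bv_n\wto\bv\ \text{ in }L^2_tW^{1,2}_{0,x}\cap L^4_{t,x},\label{c1}\\
&\bv_n\to\bv\ \text{ in }\mathcal{C}([0,T];L^2_{0,\DIV}),\label{c2}\\
&\F_n\wsto\F\ \text{ in }L^\infty_tL^2_x,\qquad \F_n\wto\F\ \text{ in }L^4_{t,x},\qquad \F_n\to\F\ \text{ in }L^p_{t,x}\ \ (p<4),\label{c3}\\
&\theta_n\to\theta\ \text{ in }L^p_{t,x}\ \ (p<2),\qquad \nabla\theta_n\wto\nabla\theta\ \text{ in }L^p_{t,x}\ \ (p<\tfrac43),\label{c4}\\
&\ln\theta_n\wto\ln\theta\ \text{ in }L^2_tW^{1,2}_x,\qquad \ln\theta_n\to\ln\theta\ \text{ in }L^p_{t,x}\ \ (p<3),\label{c5}\\
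&\tr\B_n\wto\tr\B\ \text{ in }L^2_{t,x},\qquad \ln\det\B_n\wsto\ln\det\B\ \text{ in }L^\infty_tL^p_x\ \ (1<p<\tfrac43).\label{c6}
\end{align}
The limit is a weak solution in the following sense. For all solenoidal $\bphi\in\mathcal{C}^1_c([0,T)\times\Omega;\R^2)$,
\begin{equation}\label{w1}
\int_Q-\bv\cdot\p_t\bphi+\big(2\nu(\theta)\D\bv+2g(\theta)\B-\bv\otimes\bv\big):\nabla\bphi=\int_\Omega\bv_0\cdot\bphi(0).
\end{equation}
In the sense of \eqref{transport},
\begin{equation}\label{w2}
\dot\F=\nabla\bv\,\F-\tfrac12\delta(\theta)(\F\F^T\F-\F),\qquad\F(0)=\F_0 .
\end{equation}
For all nonnegative $\phi\in\mathcal{C}^1_c([0,T)\times\R^2)$ and all $\varphi\in\mathcal{C}^1_c([0,T))$,
\begin{gather}
\int_Q-\eta\,\p_t\phi+\big(\kappa(\theta)\nabla\ln\theta-\eta\bv\big)\cdot\nabla\phi\ge\int_Q\sigma\phi+\int_\Omega\eta_0\phi(0),\label{w3}\\
-\int_Q\big(\tfrac12|\bv|^2+e\big)\varphi'=\varphi(0)\int_\Omega\big(\tfrac12|\bv_0|^2+e_0\big),\label{w4}
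\end{gather}
where $e_0$ and $\eta_0$ are the internal energy and the entropy of $(\theta_0,\F_0)$.
\end{thm}

We have corrected some misprints of \cite{BW} so that the weak formulation matches \eqref{sys}. They concern the factors $2$ in \eqref{w1} and, on the right of \eqref{w3}, the test function, the initial term and the factor $g(\theta)$ in $\sigma$ (compare \cite{BLW}).

Throughout the proof we abbreviate
\[
u:=\ln\theta,\qquad y:=\ln\det\B,\qquad f:=f(\B),\qquad \mu:=|\nabla\bv|^2+\delta(\theta)|\B-\I|^2,
\]
and an index $n$ refers to the $n$-th solution.

\subsection{Auxiliary identities}
In this subsection we omit the index $n$ and the argument $\theta$ of the coefficients. The equation for $\F$ gives $\dot\B=\nabla\bv\,\B+\B\nabla\bv^T-\delta(\B^2-\B)$. Its scalar products with $\B^{-1}$ and $\I-\B^{-1}$ are
\begin{equation}\label{yf}
\dot y=-\delta\tr(\B-\I),\qquad \dot f=2(\B-\I):\D\bv-\delta|\B-\I|^2 .
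\end{equation}
Hence the equation for $e$ reads
\begin{equation}\label{temp}
\begin{gathered}
(1-\theta g''f)\,\dot\theta-\DIV(\kappa\nabla\theta)=r,\\
r:=2\nu|\D\bv|^2+(g-\theta g')\delta|\B-\I|^2+2\theta g'(\B-\I):\D\bv .
\end{gathered}
\end{equation}
Dividing it by $\theta$ and subtracting $g'\dot f$, we obtain \eqref{ent}. Other multipliers give the following variant of \cite[Lemma~3.2]{BW}.

\begin{lem}\label{renorm}
Let $\beta\in\mathcal{C}^1(0,\infty)$ be nondecreasing, with $\beta(1)=0$ and $-1/s\le\beta(s)\le1$. Set $b(s):=\int_1^s\beta(z)\diff z$ and $h(s):=-\int_1^s\beta(z)zg''(z)\diff z$. Then $0\le b(s)\le s+|\ln s|$, $0\le h\le C_2$ and, with $C$ independent of $\beta$,
\[
\frac{\diff}{\diff t}\int_\Omega\big(b(\theta)+h(\theta)f\big)+\int_\Omega\beta'(\theta)\kappa|\nabla\theta|^2\le C\int_\Omega\mu .
\]
\end{lem}

\begin{proof}
The bounds hold because $\beta(s)(s-1)\ge0$ and because $\int_0^1|g''|$ and $\int_1^\infty z|g''|$ are at most $C_2$. Testing \eqref{temp} by $\beta(\theta)$ shows that the left-hand side equals $\int_\Omega\big(\beta(\theta)r+h(\theta)\dot f\big)$. By \eqref{ass}, $|r|+|\dot f|\le C\mu$. This suffices where $\theta\ge1$. Where $\theta<1$, we have $-1/\theta\le\beta(\theta)\le0$, and so $\beta(\theta)r\le2g'|\B-\I||\D\bv|\le C\mu$.
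\end{proof}

\subsection{Uniform estimates}
The initial values of $f_n$, $e_n$ and $\eta_n$ converge in $L^1(\Omega)$. Testing the momentum equation by $\bv_n$ gives
\begin{equation}\label{kin}
\frac12\frac{\diff}{\diff t}\|\bv_n\|_2^2+\int_\Omega2\nu(\theta_n)|\D\bv_n|^2=-\int_\Omega2g(\theta_n)\B_n:\D\bv_n ,
\end{equation}
and adding the integrated equation for $e_n$ yields
\begin{equation}\label{energy}
\frac{\diff}{\diff t}\int_\Omega\big(\tfrac12|\bv_n|^2+e_n\big)=0 .
\end{equation}
Since $e_n\ge\theta_n+C_1f_n$, it follows that
\begin{equation}\label{b1}
\|\bv_n\|_{L^\infty_tL^2_x}+\|\F_n\|_{L^\infty_tL^2_x}+\|\theta_n\|_{L^\infty_tL^1_x}+\|f_n\|_{L^\infty_tL^1_x}\le C .
\end{equation}
Next we integrate \eqref{ent} over $(0,t)\times\Omega$ and use $\eta_n\le\theta_n-u_n^-$, where $u_n^-$ is the negative part of $u_n$. As $\delta(s)/s\ge C_1$, this and \eqref{GN} give
\begin{equation}\label{b2}
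\|\sigma_n\|_{L^1_{t,x}}+\|u_n\|_{L^\infty_tL^1_x}+\|u_n\|_{L^2_tW^{1,2}_x}+\|u_n\|_{L^3_{t,x}}+\|\B_n\|_{L^2_{t,x}}+\|\F_n\|_{L^4_{t,x}}\le C .
\end{equation}
Now \eqref{kin} and Korn's inequality control $\nabla\bv_n$, after which the integrated equation for $f_n$ controls $\delta(\theta_n)|\B_n-\I|^2$. Thus
\begin{equation}\label{b3}
\|\bv_n\|_{L^2_tW^{1,2}_x}+\|\bv_n\|_{L^4_{t,x}}+\|\mu_n\|_{L^1_{t,x}}\le C .
\end{equation}

For the temperature we follow Boccardo and Gallou\"et~\cite{BG}. Let $\lambda\in(0,1)$ and take $\beta(s)=2^{-\lambda}-(1+s)^{-\lambda}$ in Lemma~\ref{renorm}. Then $z_n:=(1+\theta_n)^{(1-\lambda)/2}$ is bounded in $L^2_tW^{1,2}_x\cap L^\infty_tL^2_x$, hence in $L^4_{t,x}$. Moreover, $|\nabla\theta_n|\le C(\lambda)(1+\theta_n)^{(1+\lambda)/2}|\nabla z_n|$. Since $\lambda$ can be arbitrarily small,
\begin{equation}\label{b4}
\|\theta_n\|_{L^p_{t,x}}+\|\delta(\theta_n)\|_{L^p_{t,x}}\le C(p)\ \ (p<2),\qquad\|\nabla\theta_n\|_{L^p_{t,x}}\le C(p)\ \ (p<\tfrac43).
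\end{equation}
By \eqref{yf}, $|\dot y_n|\le C\delta(\theta_n)^{1/2}\mu_n^{1/2}$, which is bounded in $L^p_{t,x}$ for $p<\frac43$. Since $\frac{\diff}{\diff t}\|y_n\|_p\le\|\dot y_n\|_p$, we get
\begin{equation}\label{b5}
\|\dot y_n\|_{L^p_{t,x}}+\|y_n\|_{L^\infty_tL^p_x}\le C(p)\qquad(p<\tfrac43).
\end{equation}
Similarly, $\delta(\theta_n)|\F_n|^4\le C(\delta(\theta_n)+\mu_n)$, and $\delta|\F|^3=\delta^{1/4}(\delta|\F|^4)^{3/4}$, so that
\begin{equation}\label{b6}
\|\delta(\theta_n)|\F_n|^4\|_{L^1_{t,x}}+\|\dot\F_n\|_{L^{9/8}_{t,x}}\le C .
\end{equation}
Finally, $u_n$ and $\tr\B_n$ are bounded in $L^\infty_tL^1_x\cap L^2_{t,x}\subset L^5_tL^{5/4}_x$. Together with \eqref{b5}, this shows that
\begin{equation}\label{b7}
\eta_n,\ f_n,\ y_n\ \text{ are bounded in }L^\infty_tL^1_x\cap L^5_tL^{5/4}_x .
\end{equation}
Because $W^{1,2}(\Omega)\subset L^{10}(\Omega)$, the products of these three sequences with $\bv_n$, or with any other bounded sequence in $L^2_tW^{1,2}_x$, are bounded in $L^{10/9}_{t,x}$.

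\subsection{Convergence results based on the estimates}
The tensors
\[
\bS_n:=2\nu(\theta_n)\D\bv_n+2g(\theta_n)\B_n-\bv_n\otimes\bv_n
\]
are bounded in $L^2_{t,x}$, so $\p_t\bv_n$ is bounded in $L^2_t(W^{1,2}_{0,\DIV})^*$. We pass to a subsequence for which \eqref{c1} and the weak convergences in \eqref{c3} hold, and for which, by Lemma~\ref{AL},
\[
\bv_n\to\bv\ \text{ in }L^2_{t,x}\text{ and a.e.},\qquad\bS_n\wto\overline\bS\ \text{ in }L^2_{t,x},\qquad u_n\wto u\ \text{ in }L^2_tW^{1,2}_x .
\]
We \emph{define} $\theta:=\exp u$, which is positive and finite almost everywhere.

\subsection{Compactness of the temperature}
Since $g'$ is nonincreasing and $f_n\ge0$, we have $(g'(\theta)-g'(\theta_n))f_n(u_n-u)\ge0$. In other words,
\begin{equation}\label{mono}
|u_n-u|^2\le\big(\eta_n+g'(\theta)f_n-u\big)(u_n-u).
\end{equation}
By \eqref{ent}, \eqref{yf} and the estimates above, $\p_t\eta_n$ and $\p_tf_n$ are bounded in $L^1_t(W^{3,2}_x)^*$. As $L^{5/4}(\Omega)$ embeds compactly into $(W^{1,2}(\Omega))^*$, Lemma~\ref{AL} shows that $\eta_n$ and $f_n$ are precompact in $L^2_t(W^{1,2}_x)^*$. For $\phi\in\mathcal{C}^1(\overline Q)$, the sequence $\phi(u_n-u)$ tends weakly to zero in $L^2_tW^{1,2}_x$. Hence $\eta_n(u_n-u)$ and $f_n(u_n-u)$ tend to zero in distributions and, being bounded in $L^{10/9}_{t,x}$, weakly in that space. Since $g'(\theta)$ is bounded, the integral of the right-hand side of \eqref{mono} tends to zero.

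Thus $u_n\to u$ in $L^2_{t,x}$, and $\theta_n\to\theta$ almost everywhere along a subsequence. With \eqref{b2} and \eqref{b4}, this proves \eqref{c4} and \eqref{c5}.

\subsection{Compactness of \texorpdfstring{$\F_n$}{F}}
Angle brackets denote averages with respect to a Young measure, see Lemma~\ref{young}. All the information that we need from the momentum equation is contained in the next lemma.

\begin{lem}\label{stokes}
Let $\bw_n\to\boldsymbol{0}$ and $U_n=(\widetilde\bS_n,\nabla\bw_n)\wto0$ in $L^2(Q)$, and suppose that
\[
\DIV\bw_n=0,\qquad\CURL(\p_t\bw_n-\DIV\widetilde\bS_n)=0
\]
in distributions. If $U_n$ generates a Young measure, with variable $U=(\bS,\W)$, then
\[
\av{\bS:\W}=\av{\W:\W^T}=0\qquad\text{a.e. in }Q .
\]
\end{lem}

\begin{proof}
Let $q(U)$ be either $\bS:\W$ or $\W:\W^T$. In this proof, norms and Fourier transforms are taken on $\R^3$, and $(\xi_0,\xi)$ is dual to $(t,x)$.

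\emph{Step 1. The Stokes multiplier.} With $\xi^\perp:=(-\xi_2,\xi_1)$, put
\[
\M:=\frac{\xi^\perp\otimes\xi}{|\xi|^2},\qquad a:=\frac{|\xi|^2}{i\xi_0+|\xi|^2}.
\]
Then $|\M|=1$, $\M:\M^T=0$ and $\operatorname{Re}a=|a|^2$. For a pair of matrix fields $U=(\bS,\W)$, define $\Lambda U$ by
\[
\widehat{\Lambda U}:=\widehat\W+a\,\big(\M:(\widehat\bS-\widehat\W)\big)\,\M .
\]
By Lemma~\ref{marc}, $\Lambda$ is bounded on $L^p$ for $1<p<\infty$. If $\Lambda U=0$ and $c:=\M:(\widehat\bS-\widehat\W)$, then $\widehat\W=-ac\,\M$ and $\M:\widehat\bS=(1-a)c$. Since $\operatorname{Re}\big(\bar a(1-a)\big)=0$ and $\M:\M^T=0$, Plancherel's theorem gives $\int q(U)=0$. For an arbitrary $U\in L^2$, the pair $U-(\Lambda U,\Lambda U)$ lies in the kernel of $\Lambda$, and therefore
\begin{equation}\label{planch}
\Big|\int_{\R^3}q(U)\Big|\le C\|U\|_{L^2}\|\Lambda U\|_{L^2}.
\end{equation}

\emph{Step 2. Localisation.} Fix $\phi\in\mathcal{C}^\infty_c(Q)$. We claim that $\Lambda(\phi U_n)\to0$ in $L^2$. Set $\omega_n:=\phi\CURL\bw_n$ and $\bH_n:=\phi(\widetilde\bS_n-\nabla\bw_n)$. By assumption,
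\[
(\p_t-\Delta)\CURL\bw_n=\CURL\DIV(\widetilde\bS_n-\nabla\bw_n).
\]
Commuting with $\phi$ produces only terms with at most one space derivative of $U_n$. Hence $(\p_t-\Delta)\omega_n-\CURL\DIV\bH_n$ is bounded in $L^2(\R;W^{-1,2}(\R^2))$, which means that
\[
\widehat\omega_n+a\,\M:\widehat\bH_n=\frac{1+|\xi|}{i\xi_0+|\xi|^2}\,r_n\qquad\text{with }\|r_n\|_{L^2}\le C .
\]
The fraction vanishes at infinity, so the right-hand side is uniformly small in $L^2$ outside a large ball. On each ball, the left-hand side tends to zero boundedly and pointwise, because $\omega_n$ and $\bH_n$ are weakly null and have a fixed compact support. So $\widehat\omega_n+a\,\M:\widehat\bH_n\to0$ in $L^2$. On the other hand, the identity
\[
\widehat{\nabla\bw}=\widehat{\CURL\bw}\;\M+\widehat{\DIV\bw}\;\frac{\xi\otimes\xi}{|\xi|^2},
\]
applied to $\bw=\phi\bw_n$, and the strong convergence of $\bw_n$ give $\widehat{\phi\nabla\bw_n}-\widehat\omega_n\M\to0$ in $L^2$. The two limits together prove the claim.

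\emph{Step 3. Truncation.} Let $V_n:=\phi U_n$ and $V_n^k:=\phi T_k(U_n)$. For $l\ge k$, we take the scalar product of $\Lambda V_n^k$ with
\[
\Lambda V_n^k=\Lambda(V_n^k-V_n^l)+\Lambda(V_n^l-V_n)+\Lambda V_n .
\]
Since $\|\Lambda V_n^k\|_{L^2}\le C$ and $\|\Lambda V_n^k\|_{L^4}\le C(k)$, we find
\[
\|\Lambda V_n^k\|_{L^2}^2\le C\|V_n^k-V_n^l\|_{L^2}+C(k)\|V_n^l-V_n\|_{L^{4/3}}+C\|\Lambda V_n\|_{L^2}.
\]
Here $\|V_n^l-V_n\|_{L^{4/3}}\le Cl^{-1/2}$ by the $L^2$ bound, and
\[
\lim_{n\to\infty}\|V_n^k-V_n^l\|_{L^2}^2=\int_Q\phi^2\av{|T_k(U)-T_l(U)|^2}\le\int_Q\phi^2\av{|U-T_k(U)|^2}=:\varepsilon_k^2 .
\]
Letting $n\to\infty$ and then $l\to\infty$, we obtain $\limsup_n\|\Lambda V_n^k\|^2_{L^2}\le C\varepsilon_k$. Thus, by \eqref{planch},
\[
\Big|\int_Q\phi^2\av{q(T_k(U))}\Big|=\lim_{n\to\infty}\Big|\int_{\R^3}q(V_n^k)\Big|\le C\varepsilon_k^{1/2}.
\]
Since $\av{|U|^2}\in L^1(Q)$, dominated convergence gives $\varepsilon_k\to0$ and $\int_Q\phi^2\av{q(U)}=0$. As $\phi$ is arbitrary, the lemma follows.
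\end{proof}

We return to our sequence. Along a subsequence, $(\theta_n,\bv_n,\nabla\bv_n,\F_n)$ generates a Young measure. Its first two components are Dirac masses at $\theta$ and $\bv$. We denote its last two variables by $\A$ and $\X$, evaluate $\nu,g,\delta$ at $\theta$, and put
\[
\W:=\A-\nabla\bv,\qquad\G:=\X-\F,\qquad\bN:=\A\X-\tfrac12\delta(\X\X^T\X-\X).
\]
Then $\av\W=\av\G=0$. By \eqref{b3}, \eqref{b4}, \eqref{b6} and lower semicontinuity,
\begin{equation}\label{dom}
\av{|\A|^2}+\delta\av{1+|\X|^4}\in L^1(Q).
\end{equation}
Our goal is to show that the defect $\varrho:=\av{|\G|^2}=\av{|\X|^2}-|\F|^2\in L^2(Q)$ vanishes.

We apply Lemma~\ref{stokes} to $\bw_n=\bv_n-\bv$ and $\widetilde\bS_n=\bS_n-\overline\bS$. In this case $\bS=\nu(\W+\W^T)+2g\X\X^T$ up to a function of $(t,x)$ alone, and the lemma gives
\begin{equation}\label{key}
\nu\av{|\W|^2}+2g\av{\W:\X\X^T}=0 .
\end{equation}

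Next we derive an equation for $\varrho$. Choose $\chi\in\mathcal{C}_c([0,\infty);[0,1])$ with $\chi(0)=1$, and let $\Phi_k(\X):=\int_0^{|\X|^2}\chi(s/k)\diff s$. The gradient $\Phi_k'$ is bounded and $\dot\F_n$ is equi-integrable by \eqref{b6}. So we can pass to the limit in the equations for $\F_n$ and $\Phi_k(\F_n)$. In the sense of \eqref{transport},
\begin{equation}\label{Flim}
\dot\F=\av\bN,\qquad\av{\Phi_k(\X)}^{\displaystyle\cdot}=\av{\Phi_k'(\X):\bN},
\end{equation}
with initial values $\F_0$ and $\Phi_k(\F_0)$. By Lemma~\ref{DL}, the first equation implies $\Phi_k(\F)^{\displaystyle\cdot}=\Phi_k'(\F):\av\bN$. Now let $k\to\infty$. We have $|\Phi_k'(\X)|\le2|\X|$, and by the inequalities of Young and Jensen, $\av{(|\X|+|\F|)|\bN|}$ is bounded by a multiple of the function in \eqref{dom}. Dominated convergence therefore yields
\begin{equation}\label{rho}
(|\F|^2)^{\displaystyle\cdot}=2\F:\av\bN,\quad|\F|^2(0)=|\F_0|^2,\qquad\dot\varrho=2\av{\bN:\G},\quad\varrho(0)=0,
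\end{equation}
with integrable right-hand sides.

It remains to estimate $\av{\bN:\G}$. The map $\X\mapsto\X\X^T\X$ is the gradient of $\frac14|\X\X^T|^2$. This function is convex, since its second derivative in the direction $\G$ is $\frac12|\X\G^T+\G\X^T|^2+|\G^T\X|^2$. Hence
\[
\av{\X\X^T\X:\G}=\av{(\X\X^T\X-\F\F^T\F):\G}\ge0 .
\]
Using $\av\W=\av\G=0$ and then \eqref{key}, we obtain
\begin{align*}
2\av{\bN:\G}&\le2\av{\nabla\bv\,\G:\G}+2\av{\W:\X\X^T}-2\av{\W\G:\F}+\delta\varrho\\
&\le(2|\nabla\bv|+\delta)\varrho-\frac\nu g\av{|\W|^2}+2|\F|\av{|\W|^2}^{1/2}\varrho^{1/2}\\
&\le L\varrho,\qquad\text{where }L:=2|\nabla\bv|+\delta+\frac g\nu|\F|^2\in L^1(Q).
\end{align*}
We apply Lemma~\ref{DL} to $\varrho$, with $\Phi(s)=\ln(1+s/\varepsilon)$ for $s\ge0$ and $\Phi(s)=s/\varepsilon$ for $s<0$. It gives
\[
\int_\Omega\ln\Big(1+\frac{\varrho(t)}\varepsilon\Big)\le\int_Q\frac{L\varrho}{\varepsilon+\varrho}\le\|L\|_{L^1(Q)}\qquad\text{for all }\varepsilon>0 .
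\]
Letting $\varepsilon\to0$ forces $\varrho=0$. Then $\X=\F$ almost surely, and \eqref{key} gives $\av{|\W|^2}=0$. The Young measure is thus a Dirac mass, and along a subsequence
\[
\F_n\to\F,\qquad\nabla\bv_n\to\nabla\bv\qquad\text{a.e. in }Q .
\]

\subsection{Passage to the limit}
Fatou's lemma and \eqref{b5} show that $\det\F>0$ almost everywhere. The convergences \eqref{c3} and \eqref{c6} follow from the pointwise convergence and the uniform bounds. We also have $\overline\bS=2\nu\D\bv+2g\B-\bv\otimes\bv$, which gives \eqref{w1}, while \eqref{w2} is the first equation in \eqref{Flim}.

The sequences $f_n$, $e_n$, $\eta_n$ and $\eta_n\bv_n$ converge almost everywhere and are bounded in $L^{10/9}_{t,x}$, so they converge in $L^1_{t,x}$. Hence \eqref{energy} yields \eqref{w4}. Finally, $\kappa(\theta_n)^\alpha\nabla u_n\wto\kappa(\theta)^\alpha\nabla u$ in $L^2_{t,x}$ for $\alpha\in\{\frac12,1\}$. We obtain \eqref{w3} from \eqref{ent} by weak lower semicontinuity in the first term of $\sigma_n$ and by Fatou's lemma in the second. Everything except \eqref{c2} is now proved.

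\subsection{Convergence of the velocity uniformly in time}\label{S:unif}
Since $\bv\in L^2_tW^{1,2}_{0,\DIV}$ and $\p_t\bv\in L^2_t(W^{1,2}_{0,\DIV})^*$, we have $\bv\in\mathcal{C}([0,T];L^2_{0,\DIV})$. By Lemma~\ref{DL} and \eqref{rho}, both $\F$ and $|\F|^2$ belong to $\mathcal{C}([0,T];L^1)$, so $\F\in\mathcal{C}([0,T];L^2)$. By Fatou's lemma, $\|y(t)\|_{5/4}\le C$ for every $t$. Vitali's theorem then shows that $y$, and hence $f$, belongs to $\mathcal{C}([0,T];L^1)$.

The fluxes and sources in the equations for $\bv_n$, $\F_n$ and $y_n$ are bounded in $L^{10/9}_{t,x}$. By the Arzel\`a--Ascoli theorem, whenever $t_n\to t_0$ in $[0,T]$,
\begin{equation}\label{cw}
\bv_n(t_n)\wto\bv(t_0),\quad\F_n(t_n)\wto\F(t_0)\ \text{ in }L^2(\Omega),\qquad y_n(t_n)\wto y(t_0)\ \text{ in }L^{5/4}(\Omega).
\end{equation}
So \eqref{c2} follows if we show that, along any subsequence and for any such $t_n$,
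\begin{equation}\label{goal}
\limsup_{n\to\infty}\|\bv_n(t_n)\|_2\le\|\bv(t_0)\|_2 .
\end{equation}
The point is that the second law forbids an instantaneous conversion of heat into kinetic energy.

Call a time $\tau$ \emph{good} if $\bv_n(\tau)$ converges in $L^2(\Omega)$, and $\theta_n(\tau)$, $u_n(\tau)$, $f_n(\tau)$ converge in $L^1(\Omega)$, to the values of the limit at $\tau$. The time $\tau=0$ is good, with $\theta(0):=\theta_0$. After one last extraction, made before $t_n$ is chosen, almost every $\tau$ is good and the measures $\|\mu_n(t)\|_1\diff t$ converge weakly$^*$ to a finite measure $m$ on $[0,T]$.

\emph{Step 1. A comparison inequality.} Let $\Theta=\Theta(x)$ be Lipschitz and positive on $\overline\Omega$. By the concavity of $\ln$ and $g$,
\begin{align*}
R(\Theta)&:=e-\Theta\eta-g(\Theta)f+\Theta(\ln\Theta-1)\\
&\phantom{:}=\Big[\theta-\Theta-\Theta\ln\frac\theta\Theta\Big]+\big[g(\theta)+g'(\theta)(\Theta-\theta)-g(\Theta)\big]f\ge0,
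\end{align*}
and likewise $R_n(\Theta)\ge0$. Hence \eqref{energy} gives, for $\tau\le t_n$,
\begin{equation}\label{comp0}
\begin{aligned}
\tfrac12\|\bv_n(t_n)\|_2^2&\le\tfrac12\|\bv_n(\tau)\|_2^2+\int_\Omega R_n(\Theta)(\tau)\\
&\quad+\int_\Omega g(\Theta)\big(f_n(\tau)-f_n(t_n)\big)+\int_\Omega\Theta\big(\eta_n(\tau)-\eta_n(t_n)\big).
\end{aligned}
\end{equation}
Let $\gamma(d):=(d\ln(1/d))^{1/2}$ for $0<d<\exp(-5)$, and $\gamma(0):=0$. By \eqref{b7} and interpolation, $\eta_n$ is bounded in $L^q_tL^{q'}_x$, where $q'=q/(q-1)$, uniformly in $q\ge5$. With $d=t_n-\tau$ and $q=\ln(1/d)$, H\"older's inequality and \eqref{trud} yield
\[
\int_\tau^{t_n}\!\!\int_\Omega\big(|\eta_n\bv_n|+|\nabla u_n|\big)\le C\sqrt q\,d^{\frac12-\frac1q}+Cd^{\frac12}\le C\gamma(d).
\]
Testing \eqref{ent} by $\Theta$ and dropping $\sigma_n\ge0$, we see that the last integral in \eqref{comp0} is at most $C\|\nabla\Theta\|_\infty\gamma(d)$. Moreover, $\liminf_n\int_\Omega g(\Theta)f_n(t_n)\ge\int_\Omega g(\Theta)f(t_0)$ by \eqref{cw}. Thus, if $\tau$ is good and either $\tau=t_0=0$ or $0<t_0-\tau<\exp(-5)$, then
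\begin{equation}\label{comp}
\begin{aligned}
\limsup_{n\to\infty}\tfrac12\|\bv_n(t_n)\|_2^2&\le\tfrac12\|\bv(\tau)\|_2^2+C_2\|f(\tau)-f(t_0)\|_1\\
&\quad+\int_\Omega R(\Theta)(\tau)+C\|\nabla\Theta\|_\infty\gamma(t_0-\tau).
\end{aligned}
\end{equation}

\emph{Step 2. The choice of $\tau$.} If $t_0=0$, put $\tau_j:=0$. If $t_0>0$, then, because $u\in L^2_tW^{1,2}_x$ and $\gamma^{-2}$ is not integrable near $0$, there are good times $\tau_j<t_0$, $\tau_j\to t_0$, such that
\[
\gamma_j\big(1+\|u(\tau_j)\|_{1,2}\big)\to0,\qquad\gamma_j:=\gamma(t_0-\tau_j).
\]
We claim that $Y_j:=(1+\theta+|u|+f)(\tau_j)$ is equi-integrable. As $f$ is continuous in $L^1$, only $\theta+|u|$ and the case $t_0>0$ need attention. We use Lemma~\ref{renorm} with
\[
\beta_k(z):=\frac z{k+z}-\frac1{z(1+kz)},\qquad k\ge1,
\]
and the corresponding $b_k$, $h_k$. For good times $s<\tau_j$ it gives, as $n\to\infty$,
\[
\int_\Omega b_k(\theta(\tau_j))\le\int_\Omega\big(b_k(\theta)+h_k(\theta)f\big)(s)+C\,m([s,t_0)).
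\]
The last term is small if $s$ is close to $t_0$. For fixed $s$, the integral on the right tends to zero as $k\to\infty$, by dominated convergence. For fixed $k$, we have $z+|\ln z|\le2b_k(z)$ when $|\ln z|$ is large enough. The claim follows.

\emph{Step 3. The choice of $\Theta$.} Fix $K>0$. There are smooth functions $z_j$ with $|z_j|\le K$ and
\begin{equation}\label{zj}
\|z_j-T_K(u(\tau_j))\|_2\to0,\qquad\|\nabla z_j\|_\infty\,\gamma(t_0-\tau_j)\to0 .
\end{equation}
For $t_0=0$ this is clear. For $t_0>0$, extend $u(\tau_j)$ to $W^{1,2}(\R^2)$, apply $T_K$, and mollify at the scale $\ell_j:=\gamma_j^{1/2}(1+\|u(\tau_j)\|_{1,2})^{-1/2}$. The two quantities in \eqref{zj} are then at most $C\ell_j\|u(\tau_j)\|_{1,2}$ and $CK\gamma_j/\ell_j$, and both tend to zero.

Set $\Theta_j:=\exp z_j$. The function $R(\exp T_K(u))$ vanishes where $|u|\le K$, and elsewhere it is at most $\theta+|u|+C_2f$. Also, $|\p_\Theta R|\le C(K)(1+|u|+f)$ for $|\ln\Theta|\le K$. Therefore
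\[
\int_\Omega R(\Theta_j)(\tau_j)\le C\int_{\{|u(\tau_j)|>K\}}Y_j+C(K)\int_\Omega Y_j\,|z_j-T_K(u(\tau_j))| .
\]
The last integral tends to zero as $j\to\infty$, by \eqref{zj} and equi-integrability. Inserting $\tau_j$ and $\Theta_j$ into \eqref{comp} and letting $j\to\infty$, we arrive at
\[
\limsup_{n\to\infty}\tfrac12\|\bv_n(t_n)\|_2^2\le\tfrac12\|\bv(t_0)\|_2^2+C\sup_j\int_{\{|u(\tau_j)|>K\}}Y_j .
\]
The sets in the last term have measure at most $C/K$, so this term vanishes as $K\to\infty$. This proves \eqref{goal} and completes the proof of Theorem~\ref{main}.\qed

\appendix
\section{Auxiliary propositions}\label{AP}

We use the planar Gagliardo--Nirenberg inequalities
\begin{equation}\label{GN}
\|z\|_4^4\le C\|z\|_2^2\|z\|_{1,2}^2,\qquad\|z\|_3^3\le C\|z\|_1\|z\|_{1,2}^2,
\end{equation}
and Trudinger's inequality~\cite{Tru} in the form
\begin{equation}\label{trud}
\|z\|_q\le C(\Omega)\sqrt q\,\|\nabla z\|_2\qquad\text{for }z\in W^{1,2}_0(\Omega),\ 2\le q<\infty .
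\end{equation}

\begin{lem}[Aubin--Lions, {\cite[Corollary~4]{Sim}}]\label{AL}
Let $X_1\subset X_2\subset X_3$ be continuously embedded Banach spaces, the first embedding being compact. A bounded sequence in $L^2(0,T;X_1)$ whose time derivatives are bounded in $L^1(0,T;X_3)$ is precompact in $L^2(0,T;X_2)$.
\end{lem}

\begin{lem}[Young measures, \cite{Ball}, {\cite[Section~3]{Mul}}]\label{young}
A bounded sequence $Z_n$ in $L^1(Q;\R^N)$ has a subsequence that generates a measurable family of probability measures $\pi_{t,x}$ on $\R^N$ in the following sense. For a Carath\'eodory function $\Psi$, let $\av\Psi(t,x):=\int\Psi(t,x,Z)\diff\pi_{t,x}(Z)$. If $\Psi(\cdot,Z_n)$ is equi-integrable, it converges to $\av\Psi$ weakly in $L^1(Q)$. If $\Psi\ge0$, then $\int_Q\av\Psi\le\liminf_n\int_Q\Psi(\cdot,Z_n)$. A component of $Z_n$ converges in measure if and only if the corresponding marginal of $\pi_{t,x}$ is a Dirac mass almost everywhere.
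\end{lem}

\begin{lem}[Marcinkiewicz, {\cite[Chapter~IV, \S6]{Ste}}]\label{marc}
Let $a=a(\zeta)$ be smooth off the coordinate planes of $\R^3$, with $\zeta^\alpha\p^\alpha a$ bounded for all multi-indices $|\alpha|\le3$. Then the Fourier multiplier $a$ is bounded on $L^p(\R^3)$ for $1<p<\infty$.
\end{lem}

The symbols in Lemma~\ref{stokes} satisfy this condition. Indeed, $a$ is smooth away from the origin and invariant under $(\xi_0,\xi)\mapsto(\lambda^2\xi_0,\lambda\xi)$, while $\M$ depends only on $\xi$ and is smooth and homogeneous of degree zero for $\xi\ne0$.

\begin{lem}[DiPerna--Lions, \cite{DPL}]\label{DL}
Let $\bv\in L^2_tW^{1,2}_{0,\DIV}$, and let $z\in L^2(Q;\R^N)$ satisfy $\dot z=\psi$, $z(0)=z_0$ in the sense of \eqref{transport}, with $\psi\in L^1(Q)$ and $z_0\in L^1(\Omega)$. Then $z\in\mathcal{C}([0,T];L^1(\Omega))$. If $\Phi\in\mathcal{C}^1(\R^N)$ has a bounded gradient and $\Phi(0)=0$, then $\Phi(z)^{\displaystyle\cdot}=\Phi'(z)\cdot\psi$, with initial value $\Phi(z_0)$.
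\end{lem}

\begin{proof}
Extend all functions by zero. The equation then holds on $(0,T)\times\R^2$, and $\bv\in L^2(0,T;W^{1,2}(\R^2))$. By the commutator lemma \cite[Lemma~II.1]{DPL}, the spatial mollifications $z_\varepsilon$ satisfy $\dot z_\varepsilon\to\psi$ in $L^1$, and $z_\varepsilon(0)\to z_0$ in $L^1$. The chain rule applies to $z_\varepsilon$. It gives $\frac{\diff}{\diff t}\|z_\varepsilon-z_{\varepsilon'}\|_{L^1}\le\|\dot z_\varepsilon-\dot z_{\varepsilon'}\|_{L^1}$, so $z_\varepsilon$ converges in $\mathcal{C}([0,T];L^1)$. It remains to let $\varepsilon\to0$ in $\Phi(z_\varepsilon)^{\displaystyle\cdot}=\Phi'(z_\varepsilon)\cdot\dot z_\varepsilon$.
\end{proof}

\end{document}
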